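\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb{H}}
\newcommand\RR{\mathbb{R}}
\newcommand\LL{\mathcal{L}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\title[Variance in the hyperbolic circle problem]{A short proof of the
variance formula in the hyperbolic circle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cherubini and Risager computed the asymptotic variance of the fractional
integrals, of order $0<\alpha<1$, of the normalized error in the hyperbolic
circle problem. We derive their formula from the resolvent and Plancherel's
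theorem. The proof involves no smoothing and no off-diagonal sums. It applies
to all cofinite groups, with no hypothesis on the Eisenstein series, and it
also yields the limiting distribution.
\end{abstract}

\maketitle

\section{Introduction}

Fix a cofinite Fuchsian group $\Gamma\leq\mathrm{PSL}(2,\RR)$ and two points
$z,w$ of the hyperbolic plane $\HH$, whose distance function we call $d$. The
hyperbolic circle problem concerns the growth of
\[
N(s)=\#\{\gamma\in\Gamma : d(z,\gamma w)\leq s\}.
\]

The main term is described by the spectrum of the Laplacian on
$\Gamma\backslash\HH$. Let $\phi_j$ be an orthonormal basis of eigenfunctions
for the discrete spectrum, with eigenvalues $\lambda_j=1/4+t_j^2$, where
$t_j\geq0$ or $t_j\in i(0,1/2]$. Let $E_\mathfrak{a}$ be the Eisenstein series
at the cusp $\mathfrak{a}$. We abbreviate
\[
a_j=\phi_j(z)\overline{\phi_j(w)},\qquad
\rho(t)=\sum_\mathfrak{a}E_\mathfrak{a}(z,1/2+it)
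\overline{E_\mathfrak{a}(w,1/2+it)},
\]
so that $\rho=0$ if $\Gamma$ is cocompact. The main term is $e^{s/2}m(s)$, where
\begin{equation}\label{eq:main-term}
m(s)=\sqrt\pi\sum_{\lambda_j<1/4}\frac{\Gamma(|t_j|)}{\Gamma(3/2+|t_j|)}
\,a_je^{|t_j|s}+4(s+2\log2-2)\sum_{t_j=0}a_j+\rho(0).
\end{equation}
The first sum includes the eigenvalue $0$, which contributes
$\pi e^{s/2}/\mathrm{vol}(\Gamma\backslash\HH)$. The normalized error is
\[
e(s)=e^{-s/2}N(s)-m(s).
\]

Selberg's estimate reads $e(s)\ll e^{s/6}$ (see \cite[Theorem 12.1]{Iwa}),
while the expected bound is $e^{\eps s}$. For $z=w$, Phillips and Rudnick
\cite{PR} proved that $e(s)$ has mean value zero, and they raised the question
of its variance. Chamizo \cite{Cha} bounded the mean square on $[T,2T]$ by
$O(T^2)$, and Cherubini \cite{Che} obtained $\int_T^{T+1}|e(s)|^2ds\ll T$.
According to a recent preprint of Chatzakos and Dimakis \cite{CD}, this last
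integral is unbounded in $T$ when $\Gamma$ is cocompact and $z=w$.

Cherubini and Risager \cite{CR} discovered that an arbitrarily small amount of
integration produces a function whose variance can be computed.

\begin{definition}
For $0<\alpha<1$ and $s\geq0$ we set
\[
e_\alpha(s)=\frac1{\Gamma(\alpha)}\int_0^s(s-x)^{\alpha-1}e(x)\,dx .
\]
\end{definition}

Our aim is a short proof of their main result, in the following form.

\begin{teo}\label{thm:variance}
For every cofinite $\Gamma$, all $z,w\in\HH$ and all $0<\alpha<1$,
\[
\lim_{T\to\infty}\frac1T\int_T^{2T}|e_\alpha(s)|^2ds
=2\pi\sum_{\substack{t_j>0\\ \mathrm{distinct}}}
\frac{|\Gamma(it_j)|^2}{|t_j^\alpha\,\Gamma(3/2+it_j)|^2}
\bigg|\sum_{t_{j'}=t_j}\phi_{j'}(z)\overline{\phi_{j'}(w)}\bigg|^2<\infty .
\]
\end{teo}

\begin{rmk}
In \cite[Theorem 1.8]{CR} this is proved under the assumption that, for some
$1<p<\min(2,1/\alpha)$,
\[
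\int_1^\infty |E_\mathfrak{a}(v,1/2+it)|^{2p}\,t^{-(3/2+\alpha)p}\,dt<\infty
\]
for $v=z,w$ and every cusp $\mathfrak{a}$. We do not need this assumption.
\end{rmk}

The same argument recovers \cite[Theorems 1.6 and 1.12]{CR}, the latter again
without the assumption. We do not treat the pointwise bounds of that paper.

\begin{teo}\label{thm:distribution}
In the setting of Theorem \ref{thm:variance} we have
$T^{-1}\int_T^{2T}e_\alpha(s)\,ds\to0$ as $T\to\infty$. Moreover, there is a
probability measure $\mu_\alpha$ on $\RR$ with
\[
\lim_{T\to\infty}\frac1T\int_0^Tf(e_\alpha(s))\,ds=\int_\RR f\,d\mu_\alpha
\]
for all bounded continuous $f$. Its support is compact if $\alpha>1/2$.
\end{teo}

\begin{rmk}
The proof in \cite{CR}, which is the only earlier one we know of, works in the
variable $s$. The fractional integral of the Selberg--Harish-Chandra transform
of a ball is estimated by contour shifts, and the counting function is enclosed
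between two smoothings. The square of the spectral expansion is then opened.
Its discrete part is treated by Cram\'er's method and its continuous part by
the Hardy--Littlewood--P\'olya inequality. The general moment theorems of
\cite{ANS,Che} can replace only the last step for the discrete part, since they
assume a truncated expansion whose remainder is small in mean square.

We work with the Laplace transform instead. Fractional integration becomes
multiplication by $\zeta^{-\alpha}$, and $m(s)$ becomes a sum of principal
parts. A single application of the Cauchy--Schwarz inequality then controls all
the high frequencies, discrete and continuous alike (Lemma \ref{lem:high}).
\end{rmk}

\begin{rmk}
The tools are classical. The spectral study of Dirichlet series attached to an
orbit goes back to Huber \cite{Hub}. The comparison of the Poincar\'e series
with the resolvent kernel, which underlies Proposition \ref{prop:laplace}, is
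used for example in \cite{GM}, and it is applied to lattice point errors in
infinite area in \cite{JN}. Estimating the mean square of an error term by
Plancherel's theorem on vertical lines is familiar from the divisor problem
\cite[Ch.~XII]{Tit}. The approximating trigonometric polynomials are those of
\cite{CR}, and the passage from them to a limiting distribution is the standard
one, as in \cite{RS,ANS}. No result of \cite{CR} is used in the proofs.
\end{rmk}

\section{Preliminaries}

Implied constants may depend on $\Gamma,z,w,\alpha$. Any further dependence is
shown by a subscript. We write $\zeta=\sigma+i\tau$ and use principal branches
of powers.

Put $\ell_\gamma=d(z,\gamma w)$. The stabilizer of $w$ is finite, and discs of
a small fixed radius about the points of $\Gamma w$ are disjoint. Comparing
areas gives $N(s)\ll e^s$, and therefore
\begin{equation}\label{eq:trivial}
\sum_{\gamma\in\Gamma}e^{-3\ell_\gamma/2}<\infty,\qquad
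e(s)\ll e^{s/2},\qquad e_\alpha(s)\ll e^{s/2}.
\end{equation}

\subsection{The pre-trace formula}
We take three facts from spectral theory. Only finitely many $\lambda_j$ lie in
any bounded interval. The Eisenstein series are regular on the critical line
\cite[Ch.~6]{Iwa}, so that $\rho$ is smooth. The third fact is the pre-trace
formula \cite[Theorem 7.4 and \S1.8]{Iwa}.

\begin{prop}
Suppose that, for some $\eps>0$, the even function $h$ is holomorphic and
$O((1+|t|)^{-2-\eps})$ for $|\Im t|\leq1/2+\eps$. Define
\[
g(r)=\frac1{2\pi}\int_\RR h(t)e^{irt}dt,\qquad
k(\ell)=-\frac1\pi\int_\ell^\infty\frac{g'(r)\,dr}{\sqrt{2\cosh r-2\cosh\ell}}.
\]
Then, with absolute convergence,
\begin{equation}\label{eq:pretrace}
\sum_{\gamma\in\Gamma}k(\ell_\gamma)
=\sum_jh(t_j)a_j+\frac1{4\pi}\int_\RR h(t)\rho(t)\,dt .
\end{equation}
\end{prop}

We apply it only to differences of resolvents,
\begin{equation}\label{eq:h}
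h(t)=\frac1{\zeta^2+t^2}-\frac1{\xi^2+t^2},\qquad \Re\zeta,\ \Re\xi>1/2 .
\end{equation}
Here $g'(r)=-(e^{-\zeta r}-e^{-\xi r})/2$ for $r>0$. With $r=\ell+x$ we have
$2\cosh r-2\cosh\ell=e^r(1-e^{-x})(1-e^{-x-2\ell})$, whence
\begin{equation}\label{eq:k}
k(\ell)=\frac1{2\pi}\int_0^\infty
\frac{e^{-(\zeta+1/2)(\ell+x)}-e^{-(\xi+1/2)(\ell+x)}}
{\sqrt{(1-e^{-x})(1-e^{-x-2\ell})}}\,dx .
\end{equation}

The next bound is well known. We include the usual positivity argument, because
it is important for us that the continuous spectrum is covered.

\begin{lemma}\label{lem:weyl}
For $v\in\HH$ and $T\geq1$,
\[
\sum_{T\leq t_j\leq T+1}|\phi_j(v)|^2
+\sum_\mathfrak{a}\int_{T\leq|t|\leq T+1}|E_\mathfrak{a}(v,1/2+it)|^2dt\ll_v T .
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:pretrace} with both points equal to $v$, and with $\zeta=1-iT$,
$\xi=1+iT$ in \eqref{eq:h}. When $t^2$ is real we have
$h(t)/i=4T|\xi^2+t^2|^{-2}$. This is positive on the whole spectrum, and it is
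$\gg1/T$ for real $t$ with $T\leq|t|\leq T+1$. It is therefore enough to bound
the left side of \eqref{eq:pretrace} independently of $T$.

The nonzero $\ell_\gamma$ are bounded away from zero. For them \eqref{eq:k}
gives $k(\ell_\gamma)\ll_v e^{-3\ell_\gamma/2}$, which is summable. Each of the
finitely many other terms equals
\[
k(0)=\frac i\pi\int_0^\infty\frac{e^{-3x/2}\sin Tx}{1-e^{-x}}\,dx
=\frac i\pi\sum_{n\geq0}\frac{T}{(n+3/2)^2+T^2}\ll1 .\qedhere
\]
\end{proof}

We collect the spectral data not accounted for by $m(s)$ in one measure on
$(0,\infty)$:
\[
\nu=\sum_{t_j>0}a_j\delta_{t_j}+\rho_0(t)\,dt,\qquad
\rho_0(t)=\frac{\rho(t)+\rho(-t)-2\rho(0)}{4\pi}.
\]
By Lemma \ref{lem:weyl} at $z$ and $w$, and the inequality
$2|xy|\leq|x|^2+|y|^2$, its total variation satisfies
\begin{equation}\label{eq:nu}
|\nu|\big((n,n+1]\big)\ll n+1\qquad(n=0,1,2,\dots).
\end{equation}

\subsection{Laplace transforms}
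We write
\[
\LL f(\zeta)=\int_0^\infty f(s)e^{-\zeta s}ds,\qquad
\|F\|_\sigma^2=\sigma\int_\RR|F(\sigma+i\tau)|^2d\tau\quad(\sigma>0).
\]
If $e^{-\sigma s}f(s)$ lies in $L^1\cap L^2(0,\infty)$ and $F=\LL f$, then
Plancherel's theorem says
\begin{equation}\label{eq:plancherel}
\|F\|_\sigma^2=2\pi\sigma\int_0^\infty|f(s)|^2e^{-2\sigma s}ds .
\end{equation}

\begin{lemma}\label{lem:PW}
Let $f(s)\ll e^{s/2}$ be measurable, and suppose that $\LL f$ continues to a
holomorphic function $F$ on $\Re\zeta>0$. If
$\sup_{\sigma>\sigma_0}\sigma^{-1}\|F\|_\sigma^2<\infty$ for each $\sigma_0>0$,
then \eqref{eq:plancherel} holds for all $\sigma>0$.
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem \cite[Theorem 19.2]{Rud}, a holomorphic function
on $\Re\zeta>\sigma_0$ with bounded $L^2$ norms on vertical lines equals
$\LL f_0$ for some $f_0$ with $e^{-\sigma_0s}f_0(s)\in L^2(0,\infty)$. Apply
this to $F$. The Laplace transform is injective, so $f_0=f$ almost everywhere.
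Hence \eqref{eq:plancherel} holds for $\sigma>\sigma_0$, and $\sigma_0>0$ is
arbitrary.
\end{proof}

\section{Analysis of the Laplace transform}

\subsection{Spectral representation}
Define
\[
A(\zeta)=\frac{2\sqrt\pi\,\Gamma(\zeta+1)}{\Gamma(\zeta+3/2)},\qquad
h_\zeta(t)=\frac1{\zeta^2+t^2}-\frac1{(\zeta+1)^2+t^2}.
\]
The function $A$ has neither zeros nor poles in $\Re\zeta>-1$, and Stirling's
formula gives
\begin{equation}\label{eq:stirling}
|A(\zeta)|\asymp|\zeta+1|^{-1/2}\qquad(\Re\zeta\geq0).
\end{equation}
We also record the values $A(0)=4$ and $A'(0)=4(2\log2-2)$.

\begin{prop}\label{prop:laplace}
There is a bounded holomorphic function $U$ on $\Re\zeta>0$ such that, for
$\Re\zeta>1/2$,
\[
\LL e_\alpha(\zeta)=\zeta^{-\alpha}A(\zeta)
\Big(\int_0^\infty h_\zeta\,d\nu+U(\zeta)\Big).
\]
\end{prop}

\begin{proof}
We apply \eqref{eq:pretrace} to $h_\zeta$. Formula \eqref{eq:k} with
$\xi=\zeta+1$ becomes
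\[
k(\ell)=\frac1{2\pi}\int_0^\infty
\frac{e^{-(\zeta+1/2)(\ell+x)}}{\sqrt{1-e^{-x}}}\,q(x,\ell)\,dx,\qquad
q(x,\ell)=\frac{1-e^{-x-\ell}}{\sqrt{1-e^{-x-2\ell}}},
\]
and clearly $1-e^{-\ell}\leq q\leq1$. With $1$ in place of $q$ we get a Beta
integral:
\[
\frac1{2\pi}\int_0^\infty\frac{e^{-(\zeta+1/2)(\ell+x)}}{\sqrt{1-e^{-x}}}\,dx
=\frac{\Gamma(\zeta+1/2)\,e^{-(\zeta+1/2)\ell}}{2\sqrt\pi\,\Gamma(\zeta+1)}
=\frac1{A(\zeta)}\int_\ell^\infty e^{-s/2}e^{-\zeta s}ds .
\]
Summing the last integral over $\ell=\ell_\gamma$ gives the Laplace transform
of $e^{-s/2}N(s)=e(s)+m(s)$. So the left side of \eqref{eq:pretrace} is
$(\LL e+\LL m)/A-U_0$, where
\[
U_0(\zeta)=\frac1{2\pi}\sum_{\gamma\in\Gamma}\int_0^\infty
\frac{e^{-(\zeta+1/2)(\ell_\gamma+x)}}{\sqrt{1-e^{-x}}}
\big(1-q(x,\ell_\gamma)\big)\,dx .
\]
The terms of this series are $O(e^{-3\ell_\gamma/2})$ uniformly for
$\Re\zeta>0$. By \eqref{eq:trivial}, $U_0$ is holomorphic and bounded there.

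Since $\int_\RR(\zeta^2+t^2)^{-1}dt=\pi/\zeta$, the right side of
\eqref{eq:pretrace} is
\[
\int_0^\infty h_\zeta\,d\nu+S(\zeta)-S(\zeta+1),\qquad
S(\zeta)=\sum_{\lambda_j\leq1/4}\frac{a_j}{\zeta^2+t_j^2}+\frac{\rho(0)}{4\zeta}.
\]
Thus $\LL e=A\cdot(\int h_\zeta\,d\nu+U)$ with
\[
U(\zeta)=U_0(\zeta)-S(\zeta+1)
+\frac{A(\zeta)S(\zeta)-\LL m(\zeta)}{A(\zeta)} .
\]
The rational function $S$ vanishes at infinity and its poles lie in
$[-1/2,1/2]$, so $S(\zeta+1)$ is holomorphic and bounded for $\Re\zeta\geq0$.
From \eqref{eq:main-term} we read off
\[
\LL m(\zeta)=\sum_{\lambda_j<1/4}\frac{A(|t_j|)}{2|t_j|}\frac{a_j}{\zeta-|t_j|}
+\Big(\frac{A(0)}{\zeta^2}+\frac{A'(0)}\zeta\Big)\sum_{t_j=0}a_j
+\frac{A(0)\rho(0)}{4\zeta}.
\]
This is exactly the sum of the principal parts of $AS$ in $\Re\zeta\geq0$. The
last term of $U$ therefore has no pole in this closed half-plane. It is
$O(|\zeta|^{-1/2})$ at infinity by \eqref{eq:stirling}, so it is bounded as
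well.

Finally, $e_\alpha$ is the convolution of $e$ with
$s^{\alpha-1}/\Gamma(\alpha)$, whose Laplace transform is $\zeta^{-\alpha}$.
Hence $\LL e_\alpha=\zeta^{-\alpha}\LL e$ for $\Re\zeta>1/2$.
\end{proof}

For real $t\neq0$, the residue of $\zeta^{-\alpha}A(\zeta)/(\zeta^2+t^2)$ at
$\zeta=it$ is
\[
c(t)=\frac{\sqrt\pi\,\Gamma(it)}{(it)^\alpha\,\Gamma(3/2+it)},
\]
and $c(-t)=\overline{c(t)}$. For $R\geq1$ we accordingly compare $e_\alpha$
with the trigonometric polynomial
\[
P_R(s)=\sum_{0<t_j\leq R}a_j\big(c(t_j)e^{it_js}+c(-t_j)e^{-it_js}\big).
\]
By Proposition \ref{prop:laplace} we have $\LL(e_\alpha-P_R)=H_R+L_R$ for
$\Re\zeta>1/2$, where
\begin{align*}
H_R(\zeta)&=\zeta^{-\alpha}A(\zeta)\int_{t>R}h_\zeta\,d\nu,\\
L_R(\zeta)&=\zeta^{-\alpha}A(\zeta)
\Big(\int_{t\leq R}h_\zeta\,d\nu+U(\zeta)\Big)-\LL P_R(\zeta).
\end{align*}
Both functions are holomorphic on $\Re\zeta>0$. This follows from \eqref{eq:nu},
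since $h_\zeta(t)\ll(1+t)^{-4}$ locally uniformly in that half-plane.

\subsection{High frequencies}

\begin{lemma}\label{lem:high}
Uniformly for $\sigma>0$ and $R\geq1$ we have $\|H_R\|_\sigma\ll R^{-\alpha}$.
\end{lemma}

\begin{proof}
Write $h_\zeta(t)$ as the product of $(2\zeta+1)/((\zeta+1)^2+t^2)$ and
$1/(\zeta^2+t^2)$. The Cauchy--Schwarz inequality and \eqref{eq:stirling} give
\begin{equation}\label{eq:CS}
|H_R(\zeta)|^2\ll
\int_{t>R}\frac{|\zeta+1|\,d|\nu|(t)}{|(\zeta+1)^2+t^2|^2}\;
\int_{t>R}\frac{d|\nu|(t)}{|\zeta^\alpha(\zeta^2+t^2)|^2}.
\end{equation}
One of the two numbers $|\zeta+1\pm it|^2$ is at least $t|\zeta+1|$, and the
other is at least $1+(t-|\tau|)^2$. By \eqref{eq:nu}, the first integral in
\eqref{eq:CS} is thus at most
\[
\int_{t>1}\frac{d|\nu|(t)}{t\,(1+(t-|\tau|)^2)}
\ll\sum_{n\geq1}\frac1{1+(n-|\tau|)^2}\ll1 .
\]
For the second integral we use $(t/|\zeta|)^\alpha\leq1+t/|\zeta|$, which yields
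\[
\frac{t^{1+\alpha}}{|\zeta^\alpha(\zeta^2+t^2)|}
\leq\Big|\frac t{\zeta^2+t^2}\Big|+\Big|\frac{t^2}{\zeta(\zeta^2+t^2)}\Big| .
\]
On the right are the Laplace transforms of $\sin ts$ and $1-\cos ts$. These two
functions are bounded by $2$, so by \eqref{eq:plancherel} their transforms have
norm $\|\cdot\|_\sigma$ at most $2\sqrt\pi$. Integrating \eqref{eq:CS} against
$\sigma\,d\tau$ and using \eqref{eq:nu} again, we obtain
\[
\|H_R\|_\sigma^2\ll\int_{t>R}t^{-2-2\alpha}\,d|\nu|(t)\ll R^{-2\alpha}.\qedhere
\]
\end{proof}

\subsection{Low frequencies}

\begin{lemma}\label{lem:low}
For $\sigma>0$ and $R\geq1$ we have
$\|L_R\|_\sigma\ll_R\sigma^{(1-\alpha)/2}\log(2+1/\sigma)$.
\end{lemma}

\begin{proof}
Let $\beta=(1+\alpha)/2$. As $\beta>1/2$, the substitution $\tau=\sigma u$
shows that $\|\zeta^{-\beta}\|_\sigma$ is a finite constant times
$\sigma^{(1-\alpha)/2}$. It suffices, then, to prove
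\begin{equation}\label{eq:low}
L_R(\zeta)\ll_R|\zeta|^{-\beta}\log(2+1/\sigma).
\end{equation}

Since $\alpha\leq\beta\leq\alpha+1/2$, we have
$\zeta^{-\alpha}A(\zeta)\ll|\zeta|^{-\beta}$. The functions $U(\zeta)$ and
$\int_{t\leq R}((\zeta+1)^2+t^2)^{-1}d\nu(t)$ are $O_R(1)$, so their
contributions satisfy \eqref{eq:low}. Next, $\rho_0(t)\ll_Rt$ on $(0,R]$ because
$\rho$ is smooth, and $|\zeta^2+t^2|\geq t\,|\sigma+i(t-|\tau|)|$. Hence
\[
\int_0^R\frac{\rho_0(t)\,dt}{\zeta^2+t^2}
\ll_R\int_0^R\frac{dt}{\sigma+\big|t-|\tau|\big|}\ll_R\log(2+1/\sigma),
\]
and this contribution satisfies \eqref{eq:low} too. What is left of $L_R$ is
the finite sum
\[
\sum_{0<t_j\leq R}a_j\Big(\frac{\zeta^{-\alpha}A(\zeta)}{\zeta^2+t_j^2}
-\frac{c(t_j)}{\zeta-it_j}-\frac{c(-t_j)}{\zeta+it_j}\Big).
\]
The poles at $\pm it_j$ cancel by the definition of $c$, so this sum is
continuous on $\Re\zeta\geq0$ away from the origin. It is
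$O_R(|\zeta|^{-\alpha})$ near the origin and $O_R(|\zeta|^{-1})$ near infinity.
As $\alpha\leq\beta\leq1$, it is $O_R(|\zeta|^{-\beta})$ throughout.
\end{proof}

\section{Computing the variance}

We now prove Theorem \ref{thm:variance}. Lemmas \ref{lem:high} and
\ref{lem:low} show that Lemma \ref{lem:PW} applies to $f=e_\alpha-P_R$, with
$F=H_R+L_R$. Taking $\sigma=1/T$ in \eqref{eq:plancherel} and keeping only the
range $s\leq T$, we get
\[
\Big(\frac1T\int_0^T|e_\alpha-P_R|^2ds\Big)^{1/2}
\ll\|H_R\|_{1/T}+\|L_R\|_{1/T}.
\]
For fixed $R$ the last term tends to $0$ as $T\to\infty$, because $\alpha<1$.
Consequently
\begin{equation}\label{eq:approx}
\limsup_{T\to\infty}\Big(\frac1T\int_0^T|e_\alpha-P_R|^2ds\Big)^{1/2}
\ll R^{-\alpha}\qquad(R\geq1).
\end{equation}

Exponentials with distinct frequencies are orthogonal in the mean, so
\[
\lim_{T\to\infty}\frac1T\int_0^T|P_R|^2ds=V_R:=
2\sum_{\substack{0<t_j\leq R\\ \mathrm{distinct}}}|c(t_j)|^2
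\bigg|\sum_{t_{j'}=t_j}a_{j'}\bigg|^2 .
\]
These are the partial sums of the series in Theorem \ref{thm:variance}. By
\eqref{eq:approx} and the triangle inequality, the upper and lower limits of
$(T^{-1}\int_0^T|e_\alpha|^2ds)^{1/2}$ are both $V_R^{1/2}+O(R^{-\alpha})$. The
case $R=1$ shows that they are finite. It follows that $V_R$ is bounded, so it
increases to a finite limit $V$. Letting $R\to\infty$ gives
$T^{-1}\int_0^T|e_\alpha|^2ds\to V$. The identity
\begin{equation}\label{eq:dyadic}
\frac1T\int_T^{2T}=2\cdot\frac1{2T}\int_0^{2T}-\frac1T\int_0^T
\end{equation}
completes the proof. \qed

\section{First moment and limiting distribution}

It remains to deduce Theorem \ref{thm:distribution} from \eqref{eq:approx}.
Each $P_R$ has mean value zero. By the Cauchy--Schwarz inequality, the upper
limit of $|T^{-1}\int_0^Te_\alpha\,ds|$ is therefore $O(R^{-\alpha})$ for every
$R$, and so it vanishes. Together with \eqref{eq:dyadic} this proves the first
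assertion.

The functions $e_\alpha$ and $P_R$ are real, since the eigenspaces have real
orthonormal bases and $E_\mathfrak{a}(\cdot,1/2)$ is real. Let $\mu^T$ be the
distribution of $e_\alpha(s)$ when $s$ is uniform on $[0,T]$. For $T\geq1$ these
probability measures have bounded second moments, so they form a tight family.

Let $f$ be bounded and Lipschitz. By the Weierstrass approximation theorem,
$f\circ P_R$ is a uniform limit of trigonometric polynomials, and hence it has
a mean value $M_R(f)$. From \eqref{eq:approx} we get
\begin{equation}\label{eq:lipschitz}
\limsup_{T\to\infty}\Big|\int_\RR f\,d\mu^T-M_R(f)\Big|\ll_fR^{-\alpha}.
\end{equation}
Since $R$ is arbitrary, $\int f\,d\mu^T$ converges as $T\to\infty$. All weak
limit points of $\mu^T$ therefore coincide. By tightness, $\mu^T$ converges
weakly to a probability measure $\mu_\alpha$.

Suppose finally that $\alpha>1/2$. Since $c(t)\ll t^{-3/2-\alpha}$ for
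$t\geq1$, Lemma \ref{lem:weyl} shows that $C=2\sum_{t_j>0}|a_jc(t_j)|$ is
finite, and $|P_R|\leq C$ for all $R$. For
$f(x)=\min\{1,\mathrm{dist}(x,[-C,C])\}$ we have $M_R(f)=0$, so
\eqref{eq:lipschitz} gives $\int f\,d\mu_\alpha=0$. Thus $\mu_\alpha$ is
supported in $[-C,C]$. \qed

\end{document}
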